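\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathpazo}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^\top}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\MK}{\mathcal{M}_{\mathrm K}}
\newcommand{\MB}{\mathcal{M}_{\mathrm B}}
\newcommand{\lK}{\lambda_{\mathrm K}}
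\newcommand{\lB}{\lambda_{\mathrm B}}
\newcommand{\nK}{n_{\mathrm K}}
\newcommand{\betam}{\beta_{\min}}

\begin{document}

\title{The exact minimax sample size for\\ neighbourhood selection in structural equation models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax sample size, including its leading constant, for recovering the support of an $s$-sparse Gaussian linear model in dimension $d$ under the KL-BSS eigenvalue condition of Gao, Tai and Aragam. If $a$ is the signal-to-noise ratio per variable, the minimax error probability falls from one to zero at
\[
s+\max\bigg\{\frac{2\log\binom ds}{\psi(sa)},\ \frac{4(\sqrt{\log s}+\sqrt{\log d})^2}{a}\bigg\},
\]
where $\psi(x)=\min_{y>0}\{y-1-\log y+\log(1+\frac{xy}{1+y})\}$. This holds as $d\to\infty$ for every $s\le d/2$ and every $a>0$, with no bound on the condition number of the design. If the design covariance is known, $\psi(x)$ is replaced by the strictly larger $\log(1+x/2)$. We also show that KL-BSS can need twice the optimal number of samples. The proofs use a tail inequality for the distance between a signal and a posterior sample, and an elimination scheme that works without knowing the covariance.
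\end{abstract}

\section{Introduction}\label{sec:intro}

Finding the parents of a node in a Gaussian structural equation model (SEM) is a sparse regression problem in which the covariates may be almost collinear. \citet{gta} observed that such problems can remain easy even when the eigenvalue $\lB$ that governs best subset selection (BSS) is tiny. A wrong support may fit the response well only by using coefficients that the beta-min condition forbids. They introduced a larger eigenvalue $\lK$ to capture this effect, and an estimator, KL-BSS, to exploit it. Their main result (Theorem~4.3) gives the sample complexity
\begin{equation}\label{eq:old}
\frac{\log(d-s)}{a}\vee\log\binom{d-s}{s}
\end{equation}
up to unspecified constants, where $a$ is the eigenvalue bound times $\betam^2/\sigma^2$. The accompanying lower bound has an extra factor $\log(1+sa)$ in the denominator of the second term. Thus the order is undetermined for strong signals, and the constant is undetermined throughout. We ask:
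\begin{quote}
\emph{Exactly how many samples does neighbourhood selection require, and how many of them are spent because the dependence among the covariates is unknown?}
\end{quote}
We answer both parts for the class defined by $\lK$, over the whole range of sparsity and signal strength.

\subsection{Overview}

We observe $n$ independent copies of
\begin{equation}\label{eq:lm}
Y=X\T\beta+Z,\qquad X\sim\cN(0,\Sigma),\quad Z\sim\cN(0,\sigma^2),\quad X\text{ independent of }Z,
\end{equation}
and want the support $S$ of $\beta$. The threshold reflects two kinds of error. One is to exchange a single true variable for a false one. Here we show that no design is harder than independent covariates with the same value of $\lK$. The other is to miss most of $S$. Here independent covariates are not the worst case.

\begin{example}[Path cancellation]\label{ex:spike}
Let $\betam=\sigma=1$ and $0<y\le1$, and set
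\begin{equation}\label{eq:spike}
\beta=\mathbf 1_S,\qquad \Sigma=w\Big(I_d-\frac{1-y}{s}\mathbf 1_S\mathbf 1_S\T\Big),\qquad w=\frac a{1+y}.
\end{equation}
Then $\lK\ge a$ for every $y$ (Appendix~\ref{app:lower}). For $y<1$ the effects of the parents partly cancel, and the signal variance drops to $say/(1+y)$. In return, the covariates themselves carry information about $S$. The KL divergence of one observation from a model with covariance $wI_d$ and an independent response of the same variance is
\[
\frac12\Big\{y-1-\log y+\log\Big(1+\frac{say}{1+y}\Big)\Big\}.
\]
Near $y=1$ the information gained from $X$ is of second order, while the information lost from $Y$ is of first order. Some cancellation therefore always lowers the total. Its minimum is $\psi(sa)/2$, and we prove that no other form of dependence does more harm.
\end{example}

\subsection{Contributions}

\begin{enumerate}
\item We find the sharp minimax threshold under $\lK\ge\omega$, for all $s\le d/2$ and all signal strengths (Theorem~\ref{thm:K}). Below it, the minimax error probability tends to one.
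\item We find the sharp threshold when $\Sigma$ is known (Theorem~\ref{thm:known}), and hence the exact price of unknown dependence.
\item We bracket the threshold under the stronger condition $\lB\ge\omega$ (Theorem~\ref{thm:B}). The two sides always have the same order, and have the same constant in part of the range. For the SEM classes of \citet{gta} this gives the order in all regimes, and shows that \eqref{eq:old} can be too large by a factor $\log d$ (Corollary~\ref{cor:sem}).
\item We give an SEM on which BSS and KL-BSS both fail at every fixed multiple of the minimax sample size smaller than two (Example~\ref{ex:star}).
\end{enumerate}

\subsection{Related work}

For independent covariates, bounds on the sample size were developed by \citet{wainwright}, \citet{frg}, \citet{wwr}, \citet{rad} and \citet{nt}. Sharp constants in various regimes, involving the Gaussian channel capacity, are due to \citet{jkr}, \citet{sc} and \citet{rxz}. The expression $\sqrt{\log s}+\sqrt{\log d}$ is familiar from the sequence model \citep{bnst}. Our lower bounds for independent covariates adapt ideas from this literature, in particular the single exchange of \citet{frg} and the change of measure used by \citet{sc}. The main work here lies in upper bounds that hold for all designs at once.

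For general designs, the closest results are those of \citet{wainwright} and \citet{ga} under $\lB$, and of \citet{gta} under $\lK$. All have upper bounds of the form \eqref{eq:old}. We borrow from \citet{gta} the device of comparing two supports under the beta-min constraint after projecting out their intersection. Negatively spiked covariances such as \eqref{eq:spike} have been used for computational lower bounds in sparse regression \citep{kkmr,bdt}. Here they determine a statistical constant.

Theorem~\ref{thm:replica} is proved by Gaussian interpolation, applied to a version of the functional of \citet{gallager} that is indexed by pairs of signals. It is related in spirit to the entropic Kneser--Poulsen theorem of \citet{al}. That theorem compares configurations in which all distances are ordered, whereas ours allows signals to be arbitrarily close. The update in Appendix~\ref{app:list} is the usual greedy step of $L_2$ boosting \citep{by}.

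\subsection{Outline of the paper}

Section~\ref{sec:pre} sets up the problem and Section~\ref{sec:method} describes the method. Section~\ref{sec:analysis} states the thresholds and their consequences. Appendices~\ref{app:replica}--\ref{app:upper} prove the upper bounds and Appendix~\ref{app:lower} proves the lower bounds. Appendix~\ref{app:tools} lists the standard Gaussian estimates we use.

\subsection{Notation}

We use $(X,Y,Z)$ both for one observation and for the stacked sample. The projection onto the span of the columns $X_W$ is $\Pi_W$, and $\Pi_W^\perp=I-\Pi_W$. The covariance of $X_V$ given $X_W$ is $\Sigma_{V|W}$. The standard Gaussian density in any dimension is $\varphi$, and $\varsigma(G)$ is the least singular value of $G$. Limits are taken as $d\to\infty$, with all other parameters free to depend on $d$, and $x\sim y$ for sequences means $x/y\to1$. The letters $c,C$ denote positive constants that may change from line to line. Finally,
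\[
L=\log\binom ds,\qquad \Lambda=\big(\sqrt{\log s}+\sqrt{\log d}\big)^2.
\]

\section{Preliminaries}\label{sec:pre}

\subsection{Graphical models}

In a Gaussian linear SEM, each variable is a linear function of its parents in a directed acyclic graph, plus independent Gaussian noise. If $Y$ is a node and $X$ lists its nondescendants, then \eqref{eq:lm} holds and $S$ is the parent set of $Y$. By the Cholesky decomposition, every $\Sigma\succ0$ arises from some SEM.

\subsection{Problem setup}

Throughout, $1\le s\le d/2$ and
\[
\Theta=\{\beta\in\R^d:\ |\supp(\beta)|=s,\ |\beta_j|\ge\betam\text{ for all }j\in\supp(\beta)\}.
\]
We write $\Theta(T)$ for the elements of $\Theta$ with support $T$. The minimax risk over a set $\mathcal M$ of pairs $\theta=(\beta,\Sigma)$ is
\[
R_n(\mathcal M)=\inf_{\widehat S}\sup_{\theta\in\mathcal M}\prob_\theta\big(\widehat S(X,Y)\ne\supp(\beta)\big).
\]
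We write $R_n^{\circ}(\mathcal M)$ for the same quantity when $\widehat S$ may also depend on $\Sigma$. A sequence $n_*$ is a \emph{sharp threshold} for a risk if, for every fixed $\varepsilon\in(0,1)$, the risk tends to zero when $n\ge(1+\varepsilon)n_*$ and to one when $n\le(1-\varepsilon)n_*$.

\section{Support recovery by posterior replicas}\label{sec:method}

Given a prior, a \emph{replica} of the parameter is a draw from the posterior that is conditionally independent of the truth given the data. The truth and the replica are exchangeable. This symmetry is what allows us to improve on a union bound over competitors.

\subsection{Comparing two candidates}

\begin{theorem}\label{thm:replica}
Let $U$ have any distribution on $N$ points of $\R^m$. Let $U'$ be a replica of $U$ given $U+Z$, where $Z\sim\cN(0,I_m)$ is independent of $U$. For all $\Delta>0$ and $t\in(0,1/2]$,
\[
\prob\big(\|U-U'\|^2\ge\Delta\big)\le N^{t/(1-t)}e^{-t\Delta/4}.
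\]
\end{theorem}

The proof is in Appendix~\ref{app:replica}. The case $t=1/2$ is the usual union bound $Ne^{-\Delta/8}$, which needs $\Delta>8\log N$. Smaller values of $t$ work as soon as $\Delta>4\log N$. With $N=d$ and the best $t$, the bound equals $1/s$ at $\Delta=4\Lambda$. This is the accuracy needed to exclude an exchange at each of the $s$ true variables.

\subsection{The estimator}

\begin{lemma}\label{lem:minimax}
Let $S'$ be the support of a replica of $\theta$. Then $R_n(\mathcal M)\le2\sup_\pi\prob(S'\ne S)$, where $\pi$ ranges over finitely supported priors on $\mathcal M$. The same bound holds for $R_n^\circ(\mathcal M)$ with priors under which $\Sigma$ is constant.
\end{lemma}

\begin{proof}
Randomized rules form a convex, weak-$*$ compact subset of a finite product of $L^\infty$ spaces. Each $\prob_\theta$ has a Lebesgue density, so each error probability is affine and continuous in the rule. By the minimax theorem \citep{sion}, the randomized minimax risk is the supremum of the Bayes risks of finitely supported priors. Each Bayes risk is at most $\prob(S'\ne S)$. Replacing a randomized rule by its most likely output at most doubles its error.
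\end{proof}

Our estimator is the rule supplied by this lemma, so it is neither explicit nor claimed to be efficient. Its analysis has two steps. We first show that $|S\setminus S'|$ is small compared with $s\wedge a^{-1}$. We then use the inequality behind Theorem~\ref{thm:replica} to exclude the remaining errors. Both steps concern the same posterior, so each may use all $n$ observations. This is why the threshold is a maximum of two terms and not their sum.

\section{Analysis of the minimax risk}\label{sec:analysis}

\subsection{Eigenvalue conditions}

Let $T\ne S$ range over sets of size $s$, and put $r=|S\setminus T|$. The eigenvalues of \citet{wainwright} and \citet{gta} are
\[
\lB(\Sigma,S)=\min_T\lambda_{\min}(\Sigma_{S\setminus T|T}),\qquad
\lK(\Sigma,S)=\min_T\inf_u\frac{u\T\Sigma_{S\triangle T|S\cap T}\,u}{\min_{|R|=r}\|u_R\|^2},
\]
where $u\in\R^{2r}$ has all entries at least $\betam$ in absolute value. For $\omega>0$, let
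\[
\MK=\{(\beta,\Sigma):\beta\in\Theta,\ \Sigma\succ0,\ \lK(\Sigma,\supp(\beta))\ge\omega\},\qquad a=\frac{\omega\betam^2}{\sigma^2}.
\]
Define $\MB$ in the same way with $\lB$. These are the classes in Remark~4.1 of \citet{gta}, and the conditions are imposed only at the true support. By their Lemma~4.1, $\lK\ge\lB$, so $\MB\subseteq\MK$. Note that $\lB(vI,S)=v$, while $\lK(vI,S)=2v$.

\subsection{Sharp thresholds}

For $x\ge0$, define
\begin{equation}\label{eq:psi}
\psi(x)=\min_{y>0}\Big\{y-1-\log y+\log\Big(1+\frac{xy}{1+y}\Big)\Big\},\qquad \psi^\circ(x)=\log\Big(1+\frac x2\Big).
\end{equation}
The minimum is attained at some $y\le1$. The function $\psi$ is increasing and concave, being a minimum of such functions, and $\psi(0)=0$. For $x>0$,
\[
\log x-1\le\psi(x)<\psi^\circ(x)\le x/2.
\]
The first inequality follows by dropping the $1$ inside the last logarithm and using $y\ge\log(1+y)$. The second holds because the derivative in $y$ is positive at $y=1$. As $x\to0$ the minimizer tends to $1$, so $\psi(x)\sim x/2$.

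\begin{theorem}\label{thm:K}
For arbitrary sequences $1\le s\le d/2$ and $a>0$, the risk $R_n(\MK)$ has the sharp threshold
\[
\nK=s+\max\Big\{\frac{2L}{\psi(sa)},\ \frac{4\Lambda}{a}\Big\}.
\]
\end{theorem}

\begin{theorem}\label{thm:known}
For arbitrary sequences $1\le s\le d/2$ and $a>0$, the risk $R_n^\circ(\MK)$ has the sharp threshold
\[
\nK^\circ=s+\max\Big\{\frac{2L}{\log(1+sa/2)},\ \frac{4\Lambda}{a}\Big\}.
\]
The lower bound already holds for $\Sigma=(\omega/2)I_d$.
\end{theorem}

Ignorance of $\Sigma$ is therefore asymptotically free when $sa\to0$ or $sa\to\infty$. If $sa\to x\in(0,\infty)$ and $\log s=o(\log d)$, it costs exactly the factor $\psi^\circ(x)/\psi(x)>1$. This factor is about $1.08$ at $x=10$.

For the smaller class $\MB$ our result is less complete.

\begin{theorem}\label{thm:B}
Fix $\varepsilon\in(0,1)$. For arbitrary sequences $1\le s\le d/2$ and $a>0$,
\begin{align*}
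R_n(\MB)\to0&\quad\text{if }\ n\ge(1+\varepsilon)\Big(s+\max\Big\{\frac{2L}{\psi(sa)},\frac{2\Lambda}a\Big\}\Big),\\
R_n(\MB)\to1&\quad\text{if }\ n\le(1-\varepsilon)\Big(s+\max\Big\{\frac{2L}{\log(1+sa)},\frac{2\Lambda}a\Big\}\Big).
\end{align*}
The lower bound already holds for $\Sigma=\omega I_d$.
\end{theorem}

These bounds give a sharp threshold whenever $sa\to\infty$. They also do so when $sa\to0$ and $s\ge d^{1/9}$, since then $2\log(d/s)\le\Lambda$. In the latter regime $\MK$ requires asymptotically twice as many samples as $\MB$.

\subsection{Comparison in SEM}

Theorem~4.3 of \citet{gta} is stated for the subclasses $\Omega_{\mathrm K}$ and $\Omega_{\mathrm B}$ in which all SEM noise variances are at least $\sigma_{\min}^2$, and $\omega=c_0\sigma_{\min}^2$ for a constant $c_0$.

\begin{corollary}\label{cor:sem}
Fix $c_0>0$ and an error level in $(0,1)$. For all large $d$, the minimax sample complexity over either $\Omega_{\mathrm K}$ or $\Omega_{\mathrm B}$ is, up to constants depending only on $c_0$,
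\[
s+\frac{\log\binom ds}{\log(1+sa)}+\frac{\log d}{a}.
\]
\end{corollary}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:K}, because $\psi(x)$ is of order $\log(1+x)$. Both classes contain $(1\vee c_0)\sigma_{\min}^2I_d$, to which the lower bound of Theorem~\ref{thm:B} applies.
\end{proof}

This agrees with \eqref{eq:old} when $sa$ is bounded. In general \eqref{eq:old} is not the minimax order. For $a=1$ and $s=\lfloor\sqrt d\rfloor$ it is of order $s\log d$, whereas $\nK\sim3s$.

\begin{example}[KL-BSS misses the threshold]\label{ex:star}
Let $s=\betam=\sigma=1$ and $a\to0$, so that $\nK\sim4a^{-1}\log d$. Consider the SEM
\[
X_1=E_1,\qquad X_j=X_1+\sqrt a\,E_j\quad(j\ge2),\qquad Y=X_1+Z,
\]
with independent standard Gaussian $E_j$. Since $\var(u_1X_1+u_2X_j)\ge au_2^2$, it has $\lK\ge a$.

For $s=1$, BSS and KL-BSS each minimize a score over $j$. After multiplication by a common constant, the score lies between $\|\Pi_{\{j\}}^\perp Y\|^2$ and $\|Y-X_j\|^2$. The score of the truth is thus at least $\|Z\|^2-O_P(1)$. Let $n\sim ca^{-1}\log d$, so that $n/\log d\to\infty$. The variables $\langle Z,E_j\rangle/\|Z\|$ are independent standard Gaussians, and so
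\[
\min_{j\ge2}\|Y-X_j\|^2=\|Z\|^2+\big(c-2\sqrt{2c}+o_P(1)\big)\log d.
\]
Both methods therefore fail with probability tending to one for every $0<c<8$.
\end{example}

\section{Conclusion}

Under the KL-BSS eigenvalue condition, the minimax sample size is now known to first order for all sparsities and signal strengths, with known or unknown covariance. Two questions remain. First, we have not determined the constant for $\MB$ over the whole range of bounded $sa$. Second, our optimal rule comes from a minimax theorem and depends on $(s,\betam,\sigma,\omega)$. An explicit, adaptive rule with the same threshold would be valuable.

\appendix
\bigskip
\noindent\textbf{Conventions for the appendices.}
Rescaling $X$ and $Y$, we assume $\betam=\sigma=1$, so that $\omega=a$. We put $D=sa$ and $\nu=n-s$. It suffices to prove each limit along a further subsequence of any given subsequence, so we assume that $D$ converges in $[0,\infty]$. For $t\in(0,1/2]$ we write $\rho=t/(1-t)\le1$. The upper bounds use the condition $\lK\ge a$ only through its consequence
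\begin{equation}\label{eq:sep}
\var\big(X\T(\beta-\alpha)\mid X_{S\cap T}\big)\ge a\,|S\setminus T|\qquad\text{for all }T\text{ and all }\alpha\in\Theta(T).
\end{equation}

\section{Proofs for posterior replicas}\label{app:replica}

\subsection{Proof of Theorem~\ref{thm:replica}}

\begin{lemma}\label{lem:pairs}
Let $u_1,\dots,u_N\in\R^m$, let $\pi_i\ge0$ have sum at most one, and put $f_i(y)=\pi_i\varphi(y-u_i)$. For $\Delta\ge0$ and $t\in(0,1/2]$,
\[
\int\Big(\sum_{i,j:\ \|u_i-u_j\|^2\ge\Delta}f_if_j\Big)^{1/2}dy\le N^\rho e^{-t\Delta/4}.
\]
\end{lemma}

Let $A(y)$ denote the sum in the lemma, and let $f=\sum_if_i$. The probability in Theorem~\ref{thm:replica} is $\int A/f$. Since $A\le f^2$, it is at most $\int\sqrt A$. The theorem therefore follows from the lemma.

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
We may assume all $\pi_i>0$. Put $p=2(1-t)\in[1,2)$, $\delta_{ij}=\|u_i-u_j\|^2$ and $m_{ij}=(u_i+u_j)/2$. For $\tau\in[0,1]$, define
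\begin{align}
h_{ij}(y)&=e^{t\tau\delta_{ij}/4}\big[\pi_i\pi_j\,\varphi(y-\sqrt\tau u_i)\,\varphi(y-\sqrt\tau u_j)\big]^{1/2}\label{eq:h}\\
&=\sqrt{\pi_i\pi_j}\;e^{-(p-1)\tau\delta_{ij}/8}\,\varphi(y-\sqrt\tau m_{ij}),\notag
\end{align}
and $\Phi(\tau)=\int(\sum_{i,j}h_{ij}^p)^{1/p}dy$. The $\ell_2$ norm is at most the $\ell_p$ norm, so the integral in the lemma is at most $e^{-t\Delta/4}\Phi(1)$. By H\"older's inequality, $\Phi(0)=(\sum_i\pi_i^{1-t})^{1/(1-t)}\le N^\rho$. It remains to show that $\Phi'\le0$ on $(0,1)$.

Write $\Phi(\tau)=\E F(V)$, where $F(V)=(\sum_{i,j}e^{pV_{ij}})^{1/p}$ and
\[
V_{ij}=\tfrac12\log(\pi_i\pi_j)-\tfrac{p-1}8\tau\delta_{ij}+\sqrt\tau\langle m_{ij},Z\rangle-\tfrac\tau2\|m_{ij}\|^2.
\]
Let $q$ be the probability distribution on pairs proportional to $e^{pV_{ij}}$. For pairs $k,l$ we have $\partial_kF=Fq_k$ and $\partial_k\partial_lF=F\{pq_k1_{k=l}-(p-1)q_kq_l\}$. Gaussian integration by parts gives
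\[
\Phi'(\tau)=(p-1)\,\E\Big[F(V)\Big(\tfrac12\E_q\|m_{ij}-\E_qm_{ij}\|^2-\tfrac18\E_q\delta_{ij}\Big)\Big].
\]
The distribution $q$ is symmetric. Let $\bar q$ be its marginal, and set
\[
\bar u=\E_qu_i,\qquad v=\E_q\|u_i-\bar u\|^2,\qquad \chi=\E_q\langle u_i-\bar u,u_j-\bar u\rangle.
\]
Then $\E_q\|m_{ij}-\bar u\|^2=(v+\chi)/2$ and $\E_q\delta_{ij}=2(v-\chi)$. Hence $\Phi'(\tau)=\frac{p-1}2\E[F(V)\chi]$.

By \eqref{eq:h}, $q_{ij}=b_ib_je^{-\kappa\langle u_i,u_j\rangle}$ for some $b_i>0$, where $\kappa=pt\tau/2>0$. Since $q$ and $\bar q\otimes\bar q$ have the same marginals,
\[
0\le\sum_{i,j}(q_{ij}-\bar q_i\bar q_j)\log\frac{q_{ij}}{\bar q_i\bar q_j}=-\kappa\chi.
\]
Thus $\chi\le0$, as required.
\end{proof}

\subsection{Extension to unknown coefficients}

\begin{lemma}\label{lem:fixed}
Fix a matrix $X$ and a finitely supported prior $\pi$ for $\beta\in\Theta$. Let $\beta'$ be a replica given $Y=X\beta+Z$. Let $|W|=s-r$ with $r\ge1$. Suppose that the vectors in $\cB\subseteq\Theta$ have at most $N$ distinct supports, all containing $W$. Then, for $\Delta>0$ and $t\in(0,1/2]$,
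\[
\prob\big(\beta,\beta'\in\cB,\ \|\Pi_W^\perp X(\beta-\beta')\|^2\ge\Delta\big)\le\pi(\cB)\,N^\rho\exp\big(-t\Delta/4+C\sqrt{r\Delta}\big),
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
\emph{Reductions.} The probability has the form $\int A/f$, where $f$ is the density of $Y$. Keeping in $f$ only the terms from $\cB$ increases the integral. The result is $\pi(\cB)$ times the same probability under the prior $\pi(\cdot\mid\cB)$. We may thus assume $\pi(\cB)=1$.

Next condition on $\Pi_WY$. This changes the prior but not the law of $\Pi_W^\perp Z$. We are left with an arbitrary finitely supported prior for $U=\Pi_W^\perp X\beta$, which lies in a union of $N$ subspaces $H_l$ of dimension at most $r$, and is observed in standard Gaussian noise.

The claim is trivial if $\Delta<16r$, so assume $\eta:=\sqrt{r/\Delta}\le1/4$. Put $b=\sqrt{1-\eta}$. By sufficiency, the law of $(U,U')$ is unchanged if we instead observe
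\[
Y_1=\sqrt\eta\,U+Z_1,\qquad Y_2=bU+Z_2,
\]
with independent standard Gaussian $Z_1,Z_2$.

\emph{Discretization.} In each $H_l$, take the ball of radius $2\sqrt{\Delta/\eta}$ about the projection of $Y_1/\sqrt\eta$. The union $\mathcal K$ of these balls has a $\sqrt r$-net of size at most
\[
N(1+4\eta^{-3/2})^r\le Ne^{Cr/\eta}=Ne^{C\sqrt{r\Delta}}.
\]
For $u\in\mathcal K$, let $\hat u$ be a nearest net point. Call $u$ \emph{typical} if
\[
u\in\mathcal K\qquad\text{and}\qquad\varphi(Y_2-bu)\le e^{2\sqrt{r\Delta}}\varphi(Y_2-b\hat u).
\]
We have $\prob(U\notin\mathcal K)\le\prob(\chi_r^2>4\Delta)\le e^{-\Delta/2}$. For $u=U\in\mathcal K$, the logarithm of the density ratio is $\langle Z_2,w\rangle+\|w\|^2/2$, where $w=b(U-\hat U)$ is independent of $Z_2$ and $\|w\|\le\sqrt r$. It exceeds $2\sqrt{r\Delta}$ with probability at most $e^{-\Delta/2}$. By exchangeability, $U$ and $U'$ are both typical except with probability $4e^{-\Delta/2}$.

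\emph{Typical pairs.} Condition on $Y_1$, and let $\pi_1$ be the resulting law of $U$. Put $g_u(y)=\pi_1(u)\varphi(y-bu)$. As in the proof of Theorem~\ref{thm:replica}, the probability that $U,U'$ are typical with $\|U-U'\|^2\ge\Delta$ is at most $\int(\sum g_ug_{u'})^{1/2}dy$, the sum being over such pairs. Replace each $u$ by $\hat u$, at the cost of a factor $e^{2\sqrt{r\Delta}}$, and merge the weights at each net point. For every pair in the sum,
\[
b^2\|\hat u-\hat u'\|^2\ge(1-\eta)(1-2\eta)^2\Delta\ge\Delta-5\sqrt{r\Delta}.
\]
Lemma~\ref{lem:pairs} now gives the stated bound. The term $4e^{-\Delta/2}$ is absorbed by increasing $C$.
\end{proof}

In the random design model, we apply Lemma~\ref{lem:fixed} conditionally on $X$, with $\pi$ the conditional law of $\beta$. Take $\cB=\{\beta:W\subseteq\supp(\beta)\}$ and sum over $W$. Each $\beta$ lies in $\binom sr$ of these sets, so for every $A>0$,
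\begin{multline}\label{eq:master}
\prob\big(|S\setminus S'|=r,\ \|\Pi_{S\cap S'}^\perp X(\beta-\beta')\|^2\ge rA\big)\\
\le\binom sr\binom{d-s+r}{r}^{\rho}\exp\big(-rtA/4+Cr\sqrt A\big).
\end{multline}
We will also use
\begin{equation}\label{eq:count}
\log\binom{d-s+r}r\le r\log\frac ds+r\log\frac{es}r\le\frac rsL+s.
\end{equation}

\section{Proofs for approximate recovery}\label{app:coarse}

This appendix proves the following proposition. Everything in it remains true with $\psi^\circ$ in place of $\psi$ when $\Sigma$ is known. The only step that changes is Lemma~\ref{lem:block}.

\begin{proposition}\label{prop:coarse}
Fix $\varepsilon,\eta\in(0,1)$, and suppose $n\ge(1+\varepsilon)(s+\max\{2L/\psi(D),2\Lambda/a\})$. Then
\[
\prob\big(|S\setminus S'|>\eta(s\wedge a^{-1})\big)\to0,
\]
uniformly over finitely supported priors on $\MK$.
\end{proposition}

\subsection{Two estimates for the random design}

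\begin{lemma}\label{lem:design}
Let $\gamma\in(0,1)$ and $\eta_0=\gamma^2/128$, and suppose $\nu a\ge2\log d$. For any $\Sigma$ and $S$, with probability at least $1-d^{-4}$,
\[
\|\Pi_W^\perp Xv\|^2\ge(1-\gamma)\,\nu\var(X\T v\mid X_W)
\]
for all $W\subseteq S$ and $v\in\R^d$ such that $|S\setminus W|$ and $|\supp(v)\setminus W|$ are at most $\eta_0/a$.
\end{lemma}

\begin{proof}
Let $k=\lfloor\eta_0/a\rfloor\le\eta_0\nu/(2\log d)$. There is nothing to prove if $k=0$. Otherwise $\nu\ge2\eta_0^{-1}\log d$. There are at most $(d+1)^{2k}\le e^{2\eta_0\nu}$ choices of $W$ and $V=\supp(v)\setminus W$. Given $X_W$, the matrix $\Pi_W^\perp X_V\Sigma_{V|W}^{-1/2}$ is standard Gaussian in an orthonormal basis of the range of $\Pi_W^\perp$. It has at least $\nu$ rows and at most $k$ columns. By \eqref{eq:ds}, its least singular value is at least $(1-\gamma/2)\sqrt\nu$, except with probability $e^{-\gamma^2\nu/32}$. The union bound gives $e^{-2\eta_0\nu}\le d^{-4}$.
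\end{proof}

For two supports $T_1,T_2$ with intersection $W$, say that $T_1$ \emph{beats} $T_2$ if
\[
\min_{\alpha\in\Theta(T_1)}\|\Pi_W^\perp(Y-X\alpha)\|<\min_{\alpha\in\Theta(T_2)}\|\Pi_W^\perp(Y-X\alpha)\|.
\]
Up to normalization, this is the comparison used by KL-BSS.

\begin{lemma}\label{lem:beat}
Suppose $\nu\ge\varepsilon s$, $(\beta,\Sigma)\in\MK$ and $r=|S\setminus T|\ge1$. With $c,C$ depending only on $\varepsilon$,
\[
\prob(S\text{ does not beat }T)\le\min\big\{(C/(ra))^{\nu/2},\ 2^{r+1}(1+ra)^{-c\nu}\big\}.
\]
\end{lemma}

\begin{proof}
Condition on $X_W$, where $W=S\cap T$. Work in the range of $\Pi_W^\perp$, which has dimension $m=\nu+r\le(1+1/\varepsilon)\nu$. Whiten the $r+1$ variables $X_{S\setminus T}\T\beta_{S\setminus T}$ and $X_{T\setminus S}$ given $X_W$. Then $\Pi_W^\perp X(\beta-\alpha)=Gv_\alpha$, where $G$ is an $m\times(r+1)$ standard Gaussian matrix and $\|v_\alpha\|^2\ge ra$ by \eqref{eq:sep}.

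If $S$ does not beat $T$, then $\|\Pi_W^\perp Z+Gv_\alpha\|\le\|\Pi_W^\perp Z\|$ for some $\alpha\in\Theta(T)$. This implies $ra\,\varsigma(G)^2\le4Q$, where $Q$ is the squared norm of the projection of the noise onto the range of $G$. The variable $Q$ is $\chi^2_{r+1}$ and independent of $G$.

Jensen's inequality and the formula for $\E Q^{\lceil\nu/2\rceil}$ give $\E Q^{\nu/2}\le m^{\nu/2}$. By \eqref{eq:cd}, the probability is at most $(4e^2m^2/(ra\nu^2))^{\nu/2}$. This is the first bound, and it implies the second when $ra$ exceeds a large constant. For smaller $ra$, apply \eqref{eq:cd} with $x=\nu^2/(e^3m)$ and use $\E e^{Q/4}=2^{(r+1)/2}$. The probability is then at most $e^{-\nu/2}+2^{(r+1)/2}e^{-rax/16}$, which gives the second bound.
\end{proof}

\subsection{Elimination with an unknown covariance}\label{app:list}

Here $f$ and $g$ denote linear forms in one observation $X$, and $f_*=X\T\beta$. We write $\E_m$ for the average over a block of $m$ observations. Given a \emph{centre} $g$ and a tolerance $\kappa$, say that $f$ \emph{passes} on the block if
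\[
|\E_m(Y-f)^2-1|\le\kappa\qquad\text{and}\qquad|\E_m[(Y-f)(f-g)]|\le\kappa.
\]
When $\Sigma$ is known, we also require $|\E_m(f-g)^2-\E(f-g)^2|\le\kappa$. Call the block \emph{regular} if $|\E_m(Y-g)^2-\E(Y-g)^2|\le\kappa$.

\begin{lemma}\label{lem:block}
Given $B\ge1$, $0<\Delta_0\le\Delta_1$ and $\gamma>0$, there is $\kappa\in(0,1)$ with the following property. Let $\Delta\in[\Delta_0,\Delta_1]$, and suppose
\[
\E(Y-f)^2\le B,\quad\E(Y-g)^2\le B,\quad\E(f-f_*)^2\ge\Delta,\quad|\E[(f-g)(Y-g)]|\le\kappa.
\]
Then the probability that the block is regular and $f$ passes is at most $\exp\{-\frac m2(\psi(\Delta)-\gamma/2)\}$.
\end{lemma}

\begin{proof}
Put $R=Y-g$, $H=\E(f_*-g)^2$ and $q=H/(1+H)$, so that $\E R^2=1+H$. Write $f-g=bR+V$, where $V$ is Gaussian and independent of $R$. Then $|b|\le\kappa$ and $P:=\E V^2\le4B$. With constants depending only on $B$,
\[
\E(f-f_*)^2=(1-b)^2(1+H)+P-1=H+P+O(\kappa).
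\]
If the block is regular and $f$ passes, then $\E_m(f-g)^2$ and $\E_m[(f-g)R]$ both equal $H+O(\kappa)$. The same holds for $\E_mV^2$ and $\E_m[VR]$. Hence, for $\zeta=C_B\kappa$, we have $H+P\ge\Delta-\zeta$, and on the event in question
\[
\E_mV^2\ge H-\zeta,\qquad\E_m(V-qR)^2\le q+\zeta.
\]
If $P=0$, this is impossible once $2\zeta<\Delta_0$. Otherwise condition on the $m$ values of $R$. The second inequality confines the vector of values of $V$ to a ball of volume at most $(2\pi e(q+\zeta))^{m/2}$. The first bounds its density by $(2\pi P)^{-m/2}e^{-m(H-\zeta)_+/(2P)}$. The probability is thus at most $e^{-mI/2}$, where
\[
I=\frac{(H-\zeta)_+}P-1+\log\frac P{q+\zeta}.
\]

Suppose no $\kappa$ works. Take counterexamples with $\kappa\to0$ along which $(H,P,\Delta)$ converges, and denote the limits by the same letters. Then $H+P\ge\Delta>0$. If $H=0$ or $P=0$, then $I\to\infty$. Otherwise, choosing $y=H/P$ in \eqref{eq:psi},
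\[
I\to\frac HP-1-\log\frac HP+\log(1+H)\ge\psi(H+P)\ge\psi(\Delta).
\]
Either case is a contradiction. When $\Sigma$ is known, the extra test makes the event empty unless $P=H+O(\kappa)$. In the limit $H=P\ge\Delta/2$, so $I\to\log(1+H)\ge\psi^\circ(\Delta)$.
\end{proof}

The test is effective against candidates for which $f-g$ is nearly uncorrelated with the residual $Y-g$. Any other candidate can be used to improve $g$, and $g$ can be improved only a bounded number of times. We cannot tell from the data which case applies, so we try all possibilities.

\begin{lemma}\label{lem:list}
Fix $B\ge1$, $0<\Delta_0\le\Delta_1$ and $\gamma,\delta>0$. There are $\xi,c>0$ and a randomized procedure such that the following holds for all large $n$. Given $n$ observations and fixed linear forms $f_1,\dots,f_N$, the procedure outputs at most $e^{\delta n}$ of the forms. Suppose that $\Delta\in[\Delta_0,\Delta_1]$ and
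\[
\max_j\E(Y-f_j)^2\le B,\qquad\min_j\E(f_j-f_*)^2\le\xi^2,\qquad\log N\le\tfrac n2(\psi(\Delta)-\gamma).
\]
Then, with probability at least $1-e^{-cn}$, some output satisfies $\E(f_j-f_*)^2<\Delta$.
\end{lemma}

\begin{proof}
Take $\kappa$ from Lemma~\ref{lem:block}. Put $J=\lceil4B^2/\kappa^2\rceil$, and fix an integer $K\ge(J+1)\Delta_1/\delta$. Form $K$ disjoint blocks of $m=\lfloor n/K\rfloor$ observations. Let $p=e^{-m\Delta_1/4}\le e^{-m\psi(\Delta)/2}$ and $M=\lceil n/p\rceil$.

\emph{The procedure.} We grow a tree. Each node carries a list $\cC$ of candidates and a centre $g$. The root has all $N$ candidates and $g=f_1$. At each node with $\cC\ne\emptyset$, do the following.
\begin{enumerate}
\item Draw $M$ independent uniform elements of $\cC$, and add them to the output.
\item If fewer than $J$ updates were made on the path from the root, create $2M$ \emph{update} children. They have the same list and the centres $g\pm\frac\kappa{4B}(f-g)$, for $f$ among the draws.
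\item If $k<K$ tests were made on that path, create one \emph{test} child. It has the same centre, and its list consists of the members of $\cC$ that pass on block $k+1$.
\end{enumerate}
The output has at most $2^{K+J+1}(2M)^{J+1}$ elements. This is at most $e^{\delta n}$ for large $n$.

\emph{A successful path.} Call $f$ \emph{near} if $\E(f-f_*)^2<\Delta$, and \emph{correlated} if $|\E[(f-g)(Y-g)]|>\kappa$. Follow one path down the tree, using the first of these rules that applies.
\begin{enumerate}
\item[(a)] If at least a fraction $p$ of $\cC$ is near, stop. A near candidate is drawn except with probability $e^{-n}$.
\item[(b)] If at least a fraction $p$ of $\cC$ is correlated, then one such $f$ is drawn except with probability $e^{-n}$. Move to its update child with the sign of the correlation. Since $\E(f-g)^2\le4B$, this lowers $\E(Y-g)^2$ by at least $\kappa^2/(4B)$.
\item[(c)] Otherwise move to the test child.
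\end{enumerate}
Along the path $1\le\E(Y-g)^2\le B$, so the allowance of $J$ updates is never exhausted. At each test, the block is independent of the path so far.

Let $f_0$ be a candidate with $\E(f_0-f_*)^2\le\xi^2$. Then $|\E(Y-f_0)^2-1|\le\xi^2$ and $|\E[(Y-f_0)(f_0-g)]|\le2\xi\sqrt B$. Choose $\xi$ so that both are at most $\kappa/2$. By Bernstein's inequality, at each test the block is regular and $f_0$ passes, except with probability $Ce^{-cm}$.

In case (c), Lemma~\ref{lem:block} applies to all but a fraction $2p$ of $\cC$. The expected surviving fraction, restricted to a regular block, is thus at most $3e^{-m(\psi(\Delta)-\gamma/2)/2}$. By Markov's inequality, the surviving fraction is at most $e^{-m(\psi(\Delta)-3\gamma/4)/2}$, except with an additional probability $3e^{-m\gamma/8}$.

Exclude these events, whose number is bounded. After $K$ tests the list would contain $f_0$ and have size at most $Ne^{-Km(\psi(\Delta)-3\gamma/4)/2}$. This is less than one for large $n$. Hence the path stops earlier, in case (a).
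\end{proof}

\subsection{Proof of Proposition~\ref{prop:coarse}}

Put $r_*=\eta(s\wedge a^{-1})$. We use the following consequence of exchangeability. Suppose we have events $G_\theta$, depending on the data and on independent randomization, with $\inf_\theta\prob_\theta(G_\theta)\to1$. Suppose also that $G_\theta\cap G_{\theta'}=\emptyset$ whenever $|S\setminus S'|>r_*$. Then
\begin{equation}\label{eq:exch}
\prob(|S\setminus S'|>r_*)\le2\sup_\theta\prob_\theta(G_\theta^c)\to0.
\end{equation}

\paragraph{Case 1: $D\to0$.}
Since $\psi(D)\le D/2$, we have $\nu a\ge(1+\varepsilon)\max\{4L/s,2\log d\}$. Put $A=(1+\varepsilon/2)\max\{4L/s,2\log d\}$. Apply Lemma~\ref{lem:design} with a small fixed $\gamma$. Eventually $2s\le\eta_0/a$, so by \eqref{eq:sep},
\[
\|\Pi_{S\cap S'}^\perp X(\beta-\beta')\|^2\ge A\,|S\setminus S'|
\]
with probability tending to one. Choose $t$ so that $(1-t)(1+\varepsilon/2)=1+\varepsilon/4$. Then $\rho L/s\le tA/(4+\varepsilon)$. By \eqref{eq:master} and \eqref{eq:count},
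\[
\prob(|S\setminus S'|>\eta s)\le o(1)+\sum_{r>\eta s}\exp\big(2s-crA+Cr\sqrt A\big).
\]
This tends to zero, because $A\to\infty$ and $s<r/\eta$.

\paragraph{Case 2: $D\to\infty$.}
Let $G_\theta$ be the event that $S$ beats every $T$ with $r=|S\setminus T|>r_*=\eta/a$. These events are disjoint as required for \eqref{eq:exch}. We have $\nu\ge\varepsilon s$ and, for large $D$, $\nu\log D\ge2(1+\varepsilon)L$. Fix $\gamma>0$ with $(1-2\gamma)(1+\varepsilon)>1$.

By the first bound of Lemma~\ref{lem:beat}, the sets $T$ with $ra\ge D^{1-\gamma}$ contribute at most $e^LD^{-(1-2\gamma)\nu/2}\to0$ to $\prob_\theta(G_\theta^c)$.

Now let $x=ra\in(\eta,D^{1-\gamma})$. The number $N_r$ of sets $T$ at distance $r$ is at most $(e^2sd/r^2)^r\le(e^2D^2\eta^{-2}d/s)^r$. Using $r=xs/D$ and $x\le(1+x)\log(1+x)$, we get, uniformly in $r$,
\[
\log(D^r2^{r+1}N_r)\le r\Big(\log\frac ds+4\log D\Big)\le\frac{Cx\nu\log D}{D}=o\big(\nu\log(1+x)\big).
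\]
By the second bound of Lemma~\ref{lem:beat}, these sets contribute at most $\sum_{r\ge1}D^{-r}\to0$.

\paragraph{Case 3: $D\to D_\infty\in(0,\infty)$.}
Here $n\ge2D^{-1}s\log d$. Thus $s=o(n)$ and $L\le s\log d=O(n)$. Set aside three subsamples, each of size $n_0=\lfloor\varepsilon'n\rfloor$. Choose the constant $\varepsilon'$ so small that the number $n_1$ of remaining observations satisfies
\[
n_1\ge n/2,\qquad n_1\ge(1+\varepsilon/2)\,2L/\psi(D).
\]
All probability statements below are uniform over $\MK$.

\emph{Step 1: one candidate per support.} For each $T$, let $\alpha_T$ minimize the residual sum of squares over $\Theta(T)$ on the first subsample, and put $f_T=X\T\alpha_T$. On that subsample $\|X(\alpha_S-\beta)\|\le2\|\Pi_SZ\|$. By \eqref{eq:ds},
\[
\E(f_S-f_*)^2=O_P(s/n_0)=o_P(1),
\]
where the expectation is over a new observation.

\emph{Step 2: pruning.} Keep $T$ only if the average of $(Y-f_T)^2$ on the second subsample is at most $2$. If $\E(Y-f_T)^2>B$, this has probability at most $(2e/B)^{n_0/2}$. Since $L=O(n_0)$, we can fix $B$ so that, with probability tending to one, $S$ is kept and every kept $T$ has $\E(Y-f_T)^2\le B$.

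\emph{Step 3: growing a subset of $S$.} Fix $\gamma>0$ with $(1-\gamma)(1+\varepsilon/2)>1$, and a small $\delta>0$ to be chosen in Step~4. Put $r_0=s$ and $r_{l+1}=\lfloor(1-\gamma)r_l\rfloor$. Let $\ell$ be the first index with $r_\ell\le\delta s$. It is at most a constant $\bar\ell=\bar\ell(\gamma,\delta)$.

For $l<\ell$, put $\Delta^{(l)}=(1-\gamma)r_la$. These numbers lie in a fixed compact subset of $(0,\infty)$. By concavity, $\psi(\Delta^{(l)})\ge(1-\gamma)(r_l/s)\psi(D)$. Hence \eqref{eq:count} gives
\[
\frac2{n_1}\log\binom{d-s+r_l}{r_l}\le\frac{\psi(\Delta^{(l)})}{(1-\gamma)(1+\varepsilon/2)}+o(1)\le\psi(\Delta^{(l)})-\gamma'
\]
for a constant $\gamma'>0$.

For each $l<\ell$ and each $W$ of size $s-r_l$, run the procedure of Lemma~\ref{lem:list} on the kept candidates $f_T$ with $T\supseteq W$. Use the same $n_1$ observations in every run, with slack $\gamma'$ and output size at most $e^{\delta n/\bar\ell}$. At most $2^s=e^{o(n)}$ of these sets $W$ lie in $S$. By a union bound, with probability tending to one, each of their runs outputs some $T$ with $\E(f_T-f_*)^2<\Delta^{(l)}$. By \eqref{eq:sep}, such a $T$ has $|S\setminus T|\le r_{l+1}$.

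Let $\cW_0=\{\emptyset\}$. Let $\cW_{l+1}$ consist of all subsets of size $s-r_{l+1}$ of all supports output for members of $\cW_l$. By induction, on the event above each $\cW_l$ contains a subset of $S$. Let $\cL$ be the family of supports that contain a member of $\cW_\ell$. Then $S\in\cL$ with probability tending to one. For large $d$ we always have
\[
|\cL|\le2^{s\bar\ell}e^{\delta n}d^{\delta s}\le e^{C\delta n},
\]
where $C$ does not depend on $\delta$.

\emph{Step 4: selection.} Let $G_\theta$ be the event that $S\in\cL$ and that, on the third subsample, $S$ beats every $T\in\cL$ with $|S\setminus T|>r_*$. The construction of $\cL$ does not use $\theta$, so these events are disjoint as required. The product $r_*a=\eta(D\wedge1)$ is bounded below. By Lemma~\ref{lem:beat},
\[
\prob_\theta(G_\theta^c)\le o(1)+2^{s+1}e^{C\delta n-cn},
\]
where $c$ does not depend on $\delta$. Taking $\delta<c/(2C)$ and applying \eqref{eq:exch} completes the proof.\qed

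\section{Proofs of the upper bounds}\label{app:upper}

By Lemma~\ref{lem:minimax} and Proposition~\ref{prop:coarse}, it suffices to find a fixed $\eta>0$ such that
\[
\prob\big(1\le|S\setminus S'|\le\eta(s\wedge a^{-1})\big)\to0
\]
uniformly in the prior. For $\gamma\in(0,1)$, put
\[
\bar s=s\vee d^\gamma,\qquad\bar\Lambda=\big(\sqrt{\log\bar s}+\sqrt{\log d}\big)^2,\qquad t=\sqrt{\log\bar s/\bar\Lambda}\le\tfrac12.
\]
Since $\bar\Lambda\le(1+\sqrt\gamma)^2\Lambda$, we can fix $\gamma$ so that $(1-\gamma)(1+\varepsilon)\Lambda\ge(1+\varepsilon/2)\bar\Lambda$. Let $\eta_0$ be as in Lemma~\ref{lem:design}. We have $\rho=\sqrt{\log\bar s/\log d}$, and so
\begin{equation}\label{eq:t}
t\bar\Lambda=\log\bar s+\rho\log d,\qquad\gamma\log d\le\log\bar s\le\rho\log d.
\end{equation}

\subsection{Theorems~\ref{thm:K} and~\ref{thm:known}}

Put $A=4(1+\varepsilon/2)\bar\Lambda\le(1-\gamma)\nu a$. On the event of Lemma~\ref{lem:design}, if $r=|S\setminus S'|\le\eta_0/(2a)$, then \eqref{eq:sep} gives $\|\Pi^\perp_{S\cap S'}X(\beta-\beta')\|^2\ge rA$. By \eqref{eq:master} and \eqref{eq:t},
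\begin{align*}
\prob\Big(1\le|S\setminus S'|\le\frac{\eta_0}{2a}\Big)
&\le d^{-4}+\sum_{r\ge1}\exp\Big\{r\Big(\log\bar s+\rho\log d-\frac{tA}4+C\sqrt A\Big)\Big\}\\
&\le d^{-4}+\sum_{r\ge1}\exp\Big\{-r\Big(\frac{\varepsilon\gamma}2\log d-C\sqrt{\log d}\Big)\Big\}.
\end{align*}
The right side tends to zero.\qed

\subsection{Theorem~\ref{thm:B}}

Now put $A=2(1+\varepsilon/2)\bar\Lambda\le(1-\gamma)\nu a$ and $\bar r=s\wedge(\eta_0/a)$. Given $X$, call a vector $\beta\in\Theta$ with support $S$ \emph{good} if
\[
\|\Pi_V^\perp X\beta\|^2\ge A\,|S\setminus V|\qquad\text{whenever }|S\triangle V|\le\bar r.
\]
The true vector is good on the event of Lemma~\ref{lem:design}. Indeed, extend $V\setminus S$ to a set $T\subseteq S^c$ of size $s$. Then $\Sigma_{S|T}\succeq aI$, which implies $\var(X\T\beta\mid X_V)\ge a|S\setminus V|$. By exchangeability, both $\beta$ and $\beta'$ are good with probability at least $1-2d^{-4}$.

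Fix $\zeta>0$ with $(1-\zeta)(1+\varepsilon/2)\ge1+\varepsilon/4$. Put $k=\lceil8/\zeta^2\rceil+1$, and let $1\le r\le\bar r/(k+1)$.

\emph{Claim.} For each good $\beta$ and each $W\subseteq S$ of size $s-r$, there is a set $\Gamma=\Gamma(\beta,W)\subseteq S^c$ of size at most $kr$ such that every good $\beta'$ with $S\cap S'=W$ satisfies
\begin{equation}\label{eq:twin}
\|\Pi_W^\perp X(\beta-\beta')\|^2\ge A\big((1-\zeta)r+|S'\setminus(W\cup\Gamma)|\big).
\end{equation}

To prove this, start with $V_0=W$. If $\Gamma=V_{l-1}\setminus W$ fails, choose a good vector $\beta_l$, with support $S_l$, that violates \eqref{eq:twin}. Put $V_l=V_{l-1}\cup S_l$ and $x_l=|S_l\setminus V_{l-1}|\le r$. Suppose this continues for $k$ steps. Write $u=\Pi_W^\perp X\beta$, $u_l=\Pi_W^\perp X\beta_l$ and $p_l=\Pi_{V_l}u$. Then
\[
\sum_{l=2}^k\|p_l-p_{l-1}\|^2\le\|u-p_1\|^2\le\|u-u_1\|^2\le2Ar,
\]
so $\|p_l-p_{l-1}\|\le\zeta\sqrt{Ar}/2$ for some $l$. Since $\beta$ is good, $\|u-p_l\|^2\ge Ar$. Since $\beta_l$ is good, applying $\Pi^\perp_{V_{l-1}}$ shows that $\|u_l-p_l\|\ge\sqrt{Ax_l}-\|p_l-p_{l-1}\|$. Therefore
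\[
\|u-u_l\|^2=\|u-p_l\|^2+\|p_l-u_l\|^2\ge Ar+Ax_l-\zeta Ar.
\]
This contradicts the choice of $\beta_l$ and proves the claim.

Now let $\beta,\beta'$ be good, with $S\cap S'=W$. Put
\[
J=(S'\cap\Gamma(\beta,W))\cup(S\cap\Gamma(\beta',W)),\qquad x=|S\setminus(W\cup J)|\vee|S'\setminus(W\cup J)|.
\]
Applying \eqref{eq:twin} in both directions gives $\|\Pi_W^\perp X(\beta-\beta')\|^2\ge(1-\zeta)A(r+x)$. Both vectors lie in
\[
\cB(W,J,x)=\{\beta\text{ good}:\ W\subseteq S,\ J\subseteq(S\setminus W)\cup\Gamma(\beta,W),\ |S\setminus(W\cup J)|\le x\}.
\]
For given $r$, a vector lies in at most $s^re^{Cr}$ such classes with $0\le x\le r$. Each class has at most $e^{Cr}d^x$ supports. By \eqref{eq:t} and $x\le r$,
\[
\frac t4(1-\zeta)A(r+x)\ge\Big(1+\frac\varepsilon4\Big)\frac{r+x}2(\log\bar s+\rho\log d)\ge\Big(1+\frac\varepsilon4\Big)(r\log\bar s+x\rho\log d).
\]
Sum Lemma~\ref{lem:fixed} over the classes, conditionally on $X$. The probability that both vectors are good and $|S\setminus S'|=r$ is at most $\exp\{-r(\frac{\varepsilon\gamma}4\log d-C\sqrt{\log d})\}$. The sum over $r$ tends to zero.\qed

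\section{Proofs of the lower bounds}\label{app:lower}

We use two reductions. The first is a change of measure. Let $\pi$ be a prior, $Q$ a fixed law for the data, and $E$ an event involving the parameter and the data. Then for every $\tau$,
\begin{equation}\label{eq:change}
\prob(E)\le\prob\Big(\log\frac{d\prob_\theta}{dQ}>\tau\Big)+e^\tau(\pi\otimes Q)(E).
\end{equation}
The second removes observations by means of large coefficients.

\begin{lemma}\label{lem:nuisance}
Let $\Sigma=vI_d$ and $1\le k\le s$. The minimax success probability over $\Theta$ is at most the Bayes success probability for recovering a uniformly random set of $k$ out of $d-s+k$ variables, with unit coefficients, from $(n-s+k)_+$ observations.
\end{lemma}

\begin{proof}
Fix $W$ of size $s-k$ and draw $\beta_W\sim\cN(0,M^2I)$. Place unit coefficients on a uniformly random $k$-subset of $W^c$. As $M\to\infty$, $\prob(\beta\in\Theta)\to1$. Given $X$ and the subset, $\Pi_WY$ is independent of $\Pi_W^\perp Y$ and is Gaussian with covariance $M^2X_WX_W\T+\Pi_W$. The total variation distance between its laws for any two subsets tends to zero. In the limit only $\Pi_W^\perp Y$ and $\Pi_W^\perp X_{W^c}$ are informative, and they form the stated experiment.
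\end{proof}

\begin{lemma}\label{lem:lower}
Fix $\varepsilon\in(0,1)$. The minimax error tends to one in each of these settings.
\begin{enumerate}
\item[(i)] $\Sigma=vI_d$ and $\beta\in\Theta$, with $s\to\infty$, $v\to0$ and $n\le(1-\varepsilon)(s+2\Lambda/v)$.
\item[(ii)] $\Sigma=vI_d$ and $\beta\in\Theta$, with $sv\to\infty$ and $n\le(1-\varepsilon)(s+2L/\log(sv))$.
\item[(iii)] $\beta=\mathbf 1_S$ and $\Sigma=w(I_d-\frac{1-y}s\mathbf 1_S\mathbf 1_S\T)$, with $w>0$, $0<y\le1$ and $n\le(1-\varepsilon)2L/h$, where $h=y-1-\log y+\log(1+swy)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma~\ref{lem:nuisance} with $k=\lfloor\varepsilon s\rfloor$. Adding observations if necessary, the reduced problem has $m=\lfloor(1-\varepsilon)2\Lambda/v\rfloor$ observations, and $m/\log d\to\infty$. Its Bayes rule minimizes $\|Y-X\mathbf 1_T\|$. Choose an active $i$ minimizing $\langle X_i,Z\rangle$ and an inactive $j$ maximizing $\langle X_j,Z\rangle$. Given $Z$, these inner products are independent $\cN(0,v\|Z\|^2)$. Since $\log k\sim\log s$ and $\log(d-s)\sim\log d$,
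\[
\langle X_j-X_i,Z\rangle=(1+o_P(1))\sqrt{2\Lambda vm}.
\]
Also $\|X_j-X_i\|^2=(1+o_P(1))2vm$, uniformly over all pairs. As $vm\le(1-\varepsilon)2\Lambda$, exchanging $i$ for $j$ strictly reduces the residual with probability tending to one.

(ii) If $n<s$, Lemma~\ref{lem:nuisance} with $k=1$ bounds the success probability by $1/(d-s+1)$. Otherwise put $x=sv$ and $u=2L/\log x$. Increase the sample size to $m=n+\lfloor\varepsilon s/2\rfloor$. Then $m\le(1-\varepsilon/2)(s+u)$ and $m-s+1\ge\varepsilon s/2$.

Draw $S$ uniformly, and $\beta_S$ uniformly from $[1,2]^s$. Given an estimator $\widehat S$ of size $s$, let $\widehat\beta$ be least squares on $\widehat S$. For least squares on the true support, $v$ times the squared error is distributed as $\chi^2_s/\chi^2_{m-s+1}$, which is $O_P(1)$. So it suffices to show that
\[
E=\{\widehat S=S,\ v\|\widehat\beta-\beta\|^2\le\log x\}
\]
has vanishing probability.

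Under $Q$, let $X$ keep its law and let $Y\sim\cN(0,(1+4x)I_m)$ be independent of $X$. The volume bound for a ball gives $(\pi\otimes Q)(E)\le e^{-L}(2\pi e\,x^{-1}\log x)^{s/2}$. The log-likelihood ratio is at most $\frac m2\log(1+4x)+\|Y\|^2/(2+8x)$. By Markov's inequality, it exceeds $\tau=\frac m2\log(1+4x)+m\sqrt{\log x}$ with vanishing probability. Finally,
\[
\log\big[e^\tau(\pi\otimes Q)(E)\big]\le\tfrac12\big(m-s-u+o(s+u)\big)\log x\to-\infty,
\]
and \eqref{eq:change} applies.

(iii) Draw $S$ uniformly and put $H=swy=\var(X\T\beta)$. Under $Q$, let $X\sim\cN(0,wI_d)$ and $Y\sim\cN(0,1+H)$ be independent. The log-likelihood ratio of one observation is
\[
\frac12\Big\{-\log y-(1-y)\frac{(X\T\beta)^2}H\Big\}+\frac12\Big\{\log(1+H)-Z^2+\frac{Y^2}{1+H}\Big\}.
\]
Its mean is $h/2$. The two summands have variances $(1-y)^2/2\le y-1-\log y$ and $H/(1+H)\le\log(1+H)$. The variance of their sum is therefore at most $2h$. For the whole sample, the mean is at most $(1-\varepsilon)L$ and the variance is at most $4L$. Chebyshev's inequality and \eqref{eq:change} with $\tau=(1-\varepsilon/2)L$ give
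\[
\prob(\widehat S=S)\le\frac{16}{\varepsilon^2L}+e^{-\varepsilon L/2}\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:K}--\ref{thm:B}]
We first check that the models \eqref{eq:spike} lie in $\MK$. The matrix $\Sigma_{S\triangle T|S\cap T}$ is block diagonal. Its block on $S\setminus T$ is at least $wyI$, and its block on $T\setminus S$ equals $wI$. Hence $\lK\ge w(1+y)=a$.

Each lower bound has the form $n_*=s+\max\{2L/h,2\Lambda/v\}$, where $(v,h)$ equals
\[
(a/2,\ \psi(sa)),\qquad(a/2,\ \log(1+sa/2)),\qquad(a,\ \log(1+sa)),
\]
respectively. In each case the class contains $vI_d$, we have $h\le sv$, and $h\sim\log(sv)$ if $sv\to\infty$. Also, Lemma~\ref{lem:lower}(iii) applies within the class with this value of $h$. For Theorem~\ref{thm:K}, use \eqref{eq:spike} with the minimizing $y$. For the other two, use $y=1$ and $w=v$, so that $\Sigma$ does not depend on $S$.

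After passing to a subsequence, one of the following holds for some constant $c>0$.
\begin{itemize}
\item $s\ge d^c$ and $v\to0$. If $2\Lambda/v$ attains the maximum along a subsequence, apply (i). Otherwise $n_*=s+2L/h$.
\item $s\ge d^c$ and $v\ge c$. Then $\Lambda/v=o(s)$.
\item $\log s=o(\log d)$. Then $2L/h\ge2v^{-1}\log(d/s)\sim2\Lambda/v$.
\end{itemize}
It remains to treat the case $n_*\sim s+2L/h$. If $sv\to\infty$, apply (ii) with $\varepsilon/2$. If $sv$ is bounded, then $s=o(\Lambda/v)=o(n_*)$. In that case $n_*\sim2L/h$, and we apply (iii) with $\varepsilon/2$.
\end{proof}

\begin{remark}
If $c_0\ge2$ and $s\to\infty$, then $\nK$ is also the sharp threshold for the subclass $\Omega_{\mathrm K}$ of Corollary~\ref{cor:sem}. It suffices to check that the designs used above have SEM noise variances at least $a/2$. This is clear for $(a/2)I_d$. For \eqref{eq:spike}, these variances are at least $\min_j1/(\Sigma^{-1})_{jj}=w/(1+\frac{1-y}{ys})$, which is at least $a/2$ once $s\ge1+1/y$. That design is used only for bounded $sa$, where the minimizing $y$ is bounded away from zero.
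\end{remark}

\section{Gaussian estimates}\label{app:tools}

Let $G$ be an $m\times k$ standard Gaussian matrix with $m\ge k$, and let $x>0$. By \citet[Theorem~II.13]{ds},
\begin{equation}\label{eq:ds}
\prob\big(\varsigma(G)\le\sqrt m-\sqrt k-x\big)\le e^{-x^2/2}.
\end{equation}
If $k\ge2$, then the estimate of \citet{cd}, as stated in \citet[Proposition~A.3]{hmt}, implies
\begin{equation}\label{eq:cd}
\prob\big(\varsigma(G)^2\le x\big)\le\Big(\frac{e^2mx}{(m-k+1)^2}\Big)^{(m-k+1)/2}.
\end{equation}
We also use the standard bounds $\prob(\chi_m^2\ge(\sqrt m+x)^2)\le e^{-x^2/2}$ and $\prob(\chi^2_m\le mx)\le(ex)^{m/2}$. A ball of radius $\sqrt{mx}$ in $\R^m$ has volume at most $(2\pi ex)^{m/2}$.

\end{document}
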